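\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{algorithm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\newcommand{\nul}{\mathit{null}}
\newcommand{\pa}{\mathit{par}}
\newcommand{\mk}{\mathit{mark}}
\newcommand{\back}{\mathit{back}}
\newcommand{\fate}{\mathit{fate}}
\newcommand{\todo}{\mathsf{todo}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}

\title{A Self-Stabilizing Maximal Matching Algorithm\\ with Optimal Move Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known self-stabilizing algorithms for maximal matching in a general graph with $n$ processes and $m$ edges use $O(m)$ moves, whether the adversarial daemon is sequential or distributed. We give a deterministic algorithm that stabilizes after $O(n)$ moves under the distributed adversarial daemon. This is optimal up to a constant factor on every graph without isolated processes, and it implies stabilization in $O(n)$ rounds. If a polynomial upper bound on $n$ is known, a process stores a constant number of pointers and $O(\log n)$ further bits. With unbounded counters, the same move bound holds without any global knowledge.
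\end{abstract}

\section{Introduction}

A \emph{matching} of a graph is a set of pairwise disjoint edges, and it is \emph{maximal} if every edge of the graph meets one of them. Computing one is the basic way to pair up neighbors in a network. A \emph{self-stabilizing} algorithm~\cite{Dij74} has to do this from an arbitrary initial configuration, and therefore recovers by itself from transient faults. The work spent on recovery is measured by the number of \emph{moves}, that is, of state changes made by the processes.

This number depends on the scheduler, or \emph{daemon}. A \emph{sequential} daemon activates one eligible process at a time, and a \emph{distributed} daemon activates any nonempty set of them. A \emph{fair} daemon cannot ignore an eligible process forever, while an \emph{adversarial} daemon can. An upper bound for the distributed adversarial daemon holds for all the others.

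The first self-stabilizing maximal matching algorithm is due to Hsu and Huang~\cite{HH92}. It assumes the sequential daemon, and Hedetniemi, Jacobs and Srimani~\cite{HJS01} showed that it uses $O(m)$ moves. Manne, Mjelde, Pilard and Tixeuil~\cite{MMPT} reached the same order under the distributed adversarial daemon, with $3n+2m$ moves, and with $2n+1$ rounds when the daemon is fair. On a complete graph both algorithms can make $\Theta(n^2)$ moves: all processes may propose to the same neighbor, after which all but one must start again.

To our knowledge, the bound $O(m)$ has not been lowered since, even for the sequential daemon. It has been extended to the stronger notion of $1$-maximal matching~\cite{AOI16,IOT17}. Synchronous algorithms that need few rounds are known~\cite{BEG18,BEIK24}, but the move bounds of the transformer of Devismes et al.~\cite{DIJM23} from synchronous algorithms to the adversarial daemon are at least quadratic in $n$. Kakugawa et al.~\cite{KKSO25} obtain $O(n)$ moves in a stronger model, where the daemon is sequential and a process may write the variables of its neighbors. Wawrzyniak~\cite{Waw26} shows that in the sleeping model the worst-case number of wake-ups of a single process is essentially the maximum degree. In contrast to matching, a maximal independent set can be computed with $O(n)$ moves in the usual model, as shown by Turau~\cite{Tur07}.

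We give a deterministic maximal matching algorithm for the usual model that stabilizes after $O(n)$ moves under the distributed adversarial daemon. Any algorithm needs $n/3$ moves on any graph without isolated processes, so the move complexity of the problem is $\Theta(n)$. As in~\cite{MMPT}, identifiers need only be unique within distance two. The price is a much larger constant factor and a constant number of counters per process. The counters have $O(\log B)$ bits if a bound $B\ge n$ is known, and are unbounded otherwise. The number of moves does not depend on $B$. The table summarizes the situation.

\begin{center}
{\small
\begin{tabular}{|l|l|l|l|l|}\hline
\textbf{Reference} & \textbf{Daemon} & \textbf{A process writes} & \textbf{Moves} & \textbf{Rounds}\\ \hline
\cite{HH92,HJS01} & sequential adversarial & its own variables & $O(m)$ & \\
\cite{MMPT} & distributed adversarial & its own variables & $O(m)$ & $O(n)$\\
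\cite{KKSO25} & sequential adversarial & also its neighbors' & $O(n)$ & \\
\textbf{This paper} & distributed adversarial & its own variables & $\mathbf{O(n)}$ & $O(n)$\\ \hline
\end{tabular}}
\end{center}

Several ingredients are borrowed. Proposals and marriages are as in~\cite{HH92,MMPT}. The processes that accept proposals resemble the candidates of~\cite{Waw26}, and we keep them independent by the tie-breaking of~\cite{Tur07}. Tokens travel by pointer reversal as in~\cite{Ray89}. Combining competitors that meet is a classical technique for spanning trees and leader election~\cite{GHS83,KKM90}, where it costs a logarithmic factor. We avoid this factor by a growth test in the spirit of~\cite{Awe85}, applied to the age of a cluster rather than to its size, and by an amortization over longest paths.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:proof} proves its correctness, its complexity and the lower bound. Section~\ref{sec:concl} lists open questions.

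\section{Model}\label{sec:model}

The network is a graph $G=(V,E)$ with $n$ processes, and $N(i)$ is the set of neighbors of process $i$. Identifiers are unique within distance two, and $i<j$ compares identifiers. A \emph{configuration} gives a value to every variable. An algorithm is a list of rules. The guard of a rule reads the variables of the process and of its neighbors, and its command writes only the variables of the process. A process is \emph{eligible} if one of its guards holds.

In a \emph{step}, the distributed adversarial daemon selects a nonempty set of eligible processes. Each of them makes one \emph{move}: it executes one rule, evaluated in the configuration before the step. A configuration without eligible processes is \emph{stable}. A \emph{round} is a shortest part of an execution during which every process that was eligible at its beginning moves or ceases to be eligible.

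The output of process $i$ is a variable $p_i\in N(i)\cup\{\nul\}$. Neighbors $i$ and $j$ are \emph{married} if $p_i=j$ and $p_j=i$. A configuration \emph{defines a maximal matching} if $p_i=\nul$ for every unmarried $i$ and no two unmarried processes are adjacent. We require that every execution, from every configuration, ends in a stable configuration that defines a maximal matching.

\section{The Algorithm}\label{sec:alg}

A process that finds nobody to propose to becomes \emph{open}, and an open process marries one of the neighbors that propose to it. The difficulty is to keep the rejected processes from competing with each other again and again. We therefore let a process propose only when it has a token. A token serves a tree, called a \emph{cluster}, in depth-first order. When several tokens meet at an open process, one goes on and the others wait until it has served its whole cluster. If the waiting clusters are then light compared with the finished one, they are released, and the finished cluster pays for this by disappearing. Otherwise they are all merged into one cluster with one token.

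Let $B\ge n$ be a parameter common to all processes, with $B=\infty$ allowed, and let $\top=12B$.

\paragraph{Nodes.}
Each process $i$ runs two \emph{nodes}, its \emph{suitor} $L_i$ and its \emph{hub} $R_i$. The nodes $L_i$ and $R_j$ are adjacent if $j\in N(i)$. A node is \emph{idle} or \emph{active}, and a hub has the third possible status \emph{open}. Process $i$ is \emph{free} if it is unmarried and $R_i$ is idle. Besides its status, a node $x$ stores:
\begin{itemize}
\item pointers $\pa(x)$ and $\back(x)$, each an adjacent node or $\nul$, and one bit;
\item a \emph{height} $h(x)$, which is a positive integer below $\top$ or $\top$ itself, and a \emph{clock} $c(x)$, which is a positive integer below $\top$;
\item $\mk(x)\in\{\todo,\done,\wait\}$ and $\fate(x)\in\{\pr{Run},\pr{Finish},\pr{Retire}\}$;
\item one outgoing message and at most one \emph{frame}, which consists of a program counter and the local variables of a program of Algorithm~\ref{alg:prog}.
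\end{itemize}
For finite $B$, integers other than heights are truncated at $\top-1$. All these variables may initially have arbitrary values.

\paragraph{Pointers and tokens.}
A node $x$ \emph{points to} $y$ if $x$ is active and $\pa(x)=y$. Two nodes that point to each other form a \emph{handover}. Its \emph{receiver} is the suitor if their bits are equal and the hub otherwise, and the other node is its \emph{sender}. A pointer from $x$ to $y$ outside a handover is \emph{valid} if
\begin{itemize}
\item $y$ is active and $h(x)<h(y)$, in which case $x$ is a \emph{child} of $y$; or
\item $y$ is open, $\mk(x)=\todo$ and $h(x)\le c(x)\le 6B$, in which case $x$ is a \emph{proposer} of $y$.
\end{itemize}
Otherwise it is \emph{broken}. An active node $x$ with $\pa(x)=\nul$ \emph{holds a token}. With $\max\emptyset=0$, we put
\[
H(x)=1+\max\{h(y): y\text{ is a child of }x\},\qquad q(x)=\lceil c(x)/3\rceil .
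\]

The rules are given in Algorithm~\ref{alg:rules}. A process executes the first rule that applies, preferring its suitor if the rule applies to both nodes. Other choices are resolved by smallest identifier. To \emph{start} a program is to replace the frame by a fresh frame of that program.

\begin{algorithm}[ht]
\caption{Rules of process $i$, where $x\in\{L_i,R_i\}$}\label{alg:rules}
\begin{tabbing}
xx\=xxx\=xxxxx\=\kill
\>\emph{Cut:}\\
\>\>\textbf{if} the pointer of $x$ is broken \textbf{then} $\pa(x):=\nul$; $x$ starts $\fate(x)$\\[2mm]
\>The other rules apply only if no broken pointer enters or leaves $L_i$ or $R_i$.\\[2mm]
\>\emph{Take:}\\
\>\>\textbf{if} $x$ is the receiver of a handover\\
\>\>\textbf{then} $\pa(x):=\nul$; $h(x):=\top$; $x$ loads the message of the sender\\[1mm]
\>\emph{Restart:}\\
\>\>\textbf{if} $i$ is free and $L_i$ is idle\\
\>\>\textbf{then} $L_i$ becomes active with $\pa=\nul$, $h=\top$, $c=1$, and starts \pr{Run}\\[1mm]
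\>\emph{Close:}\\
\>\>\textbf{if} $R_i$ is open and ($R_i$ has a proposer, or $p_i\ne\nul$, or $R_j$ is open for some $j\in N(i)$)\\
\>\>\textbf{then} if $i$ is unmarried, $p_i:=j$ for a proposer $L_j$ of $R_i$ ($\nul$ if there is none);\\
\>\>\>$R_i$ becomes active with $\pa=\nul$, $h=\top$, and starts \pr{Elect}\\[1mm]
\>\emph{Work:}\\
\>\>\textbf{if} $x$ holds a token and is not delayed in line 2c of \pr{Run}\\
\>\>\textbf{then} $x$ executes its program up to and including the next\\
\>\>\>pass, start, proposal, opening or retirement
\end{tabbing}
\end{algorithm}

\paragraph{Passing the token.}
A token holder $x$ \emph{passes} to a child $y$ as follows. It writes a message, sets $\pa(x):=y$, sets its bit so that $y$ is the receiver, and sets
\[
h(x):=1+\max\{h(z): z\ne y\text{ is a child of }x\}.
\]
There are three kinds of messages.
\begin{itemize}
\item With $\mathit{hand}(y,t)$, node $x$ erases its frame. On loading the message, $y$ sets $c(y):=t$, sets $\back(y):=x$ if $\mk(x)=\todo$, and starts \pr{Run}.
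\item With a \emph{call} $y.P(\cdot)$, node $x$ keeps its frame. On loading the message, $y$ starts the subroutine $P$ and records $x$ as its \emph{caller}.
\item At the end of a subroutine, a node erases its frame and \emph{returns} by passing the result to its caller, which resumes its own frame.
\end{itemize}
A loop over children skips the caller. It proceeds by increasing identifier unless another order is given, and it remembers only its current position in that order. A node \emph{aborts}, that is, starts \pr{Run}, if it has to work without a frame, if it has to pass to a node that is not its child, or if it loads a result that its frame is not awaiting from that sender.

\begin{algorithm}[!t]
\caption{Programs of a token holder $x$ that belongs to process $i$}\label{alg:prog}
\begin{tabbing}
xx\=xxxx\=xxx\=xxx\=xxx\=\kill
\>\pr{Run}:\\
\>1\>\textbf{if} not $H(x)\le c(x)\le 6B$ \textbf{then} start \pr{Finish}\\
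\>2\>\textbf{else if} $x=L_i$ and $i$ is free \textbf{then}\\
\>2a\>\>\textbf{if} $R_j$ is open for some $j\in N(i)$ \textbf{then}\\
\>\>\>\>$p_i:=j$; $\pa(x):=R_j$; $h(x):=H(x)$; $\mk(x):=\todo$ \`(\emph{proposal})\\
\>2b\>\>\textbf{else if} no $L_j$ with $j\in N(i)$, $j>i$, holds a token at \pr{Run} \textbf{then}\\
\>\>\>\>$p_i:=\nul$; $R_i$ becomes open; $x$ stays at \pr{Run} \`(\emph{opening})\\
\>2c\>\>\textbf{else} $x$ is delayed\\
\>3\>\textbf{else if} no child is marked $\todo$ \textbf{then} start \pr{Finish}\\
\>4\>\textbf{else if} exactly one child $y$ is marked $\todo$ \textbf{then}\\
\>\>\>$\mk(x):=\done$; $\mathit{hand}(y,c(x)+1)$ \`(\emph{retreat})\\
\>5\>\textbf{else} choose a child $y\neq\back(x)$ marked $\todo$;\\
\>\>\>$\mk(x):=\todo$; $\mathit{hand}(y,c(x)+1)$ \`(\emph{advance})\\[2mm]
\>\pr{Elect}: (a \emph{candidate} is a child not marked $\wait$)\\
\>\>\textbf{for} $b=1,2,4,\dots$, as long as at least two candidates remain:\\
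\>\>\>\textbf{for} each candidate $y$ by increasing (clock, identifier), as long as at least two remain:\\
\>\>\>\>$k:=y.\pr{Count}(b)$\\
\>\>\>\>\textbf{if} $k\ge q(y)$ \textbf{then} $y.\pr{Set}(\wait,\pr{Run})$ \textbf{else if} $k<b$ \textbf{then} $y.\pr{Eject}()$\\
\>\>\textbf{if} a candidate $w$ remains \textbf{then} $\mk(x):=\done$; $\mathit{hand}(w,c(w)+2)$ \textbf{else} start \pr{Retire}\\[2mm]
\>\pr{Finish}:\\
\>\>\textbf{if} $H(x)>6B+2$ \textbf{then} start \pr{Retire}\\
\>\>$s:=\pr{Count}(\infty)$; $S:=\pr{Survey}(s)$ \`(both run within this frame, with no caller)\\
\>\>\textbf{if} $S\le 50s$ \textbf{then} start \pr{Retire} \textbf{else} $c(x):=7s$; start \pr{Run}\\[2mm]
\>\pr{Retire}: $x$ becomes idle\\[2mm]
\>\textbf{Subroutines}\\
\>$\pr{Count}(b)$:\\
\>\>$k:=1$\\
\>\>\textbf{for} each child $y$ not marked $\wait$: \textbf{if} $k<b$ \textbf{then} $k:=k+y.\pr{Count}(b-k)$\\
\>\>\textbf{return} $k$\\[1mm]
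\>$\pr{Survey}(s)$:\\
\>\>$S:=0$\\
\>\>\textbf{for} each child $y$:\\
\>\>\>\textbf{if} $\mk(y)\ne\wait$ \textbf{then} $S:=S+y.\pr{Survey}(s)$\\
\>\>\>\textbf{else if} $\max\{h(y),c(y)\}>6s$ \textbf{then} $y.\pr{Eject}()$\\
\>\>\>\textbf{else} $S:=S+y.\pr{Count}(q(y))$; $y.\pr{Set}(\todo,\pr{Run})$\\
\>\>$\mk(x):=\todo$; $\fate(x):=\pr{Retire}$; \textbf{return} $S$\\[1mm]
\>$\pr{Set}(\mu,f)$: $\mk(x):=\mu$; $\fate(x):=f$; \textbf{return}\\[1mm]
\>$\pr{Eject}()$: $\fate(x):=\pr{Finish}$; \textbf{return}, but with $h(x):=\top$ in this pass
\end{tabbing}
\end{algorithm}

\paragraph{The programs.}
\pr{Run} is the depth-first traversal, and each execution of it is a single move. The clock travels with the token and records its age. The number $q(x)$ is a claim that the cluster has at least that many nodes. A fault can make the claim false, so \pr{Elect} checks the claims of competing tokens by counting. It doubles its budget in each \emph{phase} and stops as soon as one candidate is left, so that the losers can pay for checking the winner. A candidate with a false claim is ejected, which means that it breaks its own pointer. \pr{Finish} compares the size $s$ of a cluster with the checked total $S$ of the claims waiting on it.

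As an example, take $K_{k,k}$ with $k\ge102$, where the hubs of one side are open and the other side has just restarted. Suppose that all $k$ suitors propose to the same hub, and that the one it marries also wins \pr{Elect}. The winner and the hub form a cluster with nothing left to do. It finds $s=2$ and $S=k-1>50s$, so it merges with the $k-1$ waiting suitors. From then on a single token visits these suitors in turn, and each of their proposals is accepted.

\section{Proof of Correctness}\label{sec:proof}

We first show that stable configurations are correct. We then bound the number of moves and rounds, and end with the lower bound. Note that only an unmarried process writes $p_i$, so a marriage is never dissolved.

\subsection{Correct Stabilization}

Draw an edge from every child to the node it points to, and from every sender to its receiver.

\begin{lemma}\label{lem:forest}
In every configuration these edges form a rooted forest on the active nodes. Every root holds a token, is a receiver, is a proposer, or has a broken pointer.
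\end{lemma}
\begin{proof}
At most one edge leaves a node, and none leaves a receiver. A cycle would thus consist of valid pointers, along which heights strictly increase. The four kinds of roots are the active nodes that no edge leaves.
\end{proof}

\begin{lemma}\label{lem:noactive}
In a stable configuration no node is active.
\end{lemma}
\begin{proof}
No pointer is broken, by \emph{Cut}. Hence there is no receiver, by \emph{Take}, and no proposer, by \emph{Close}. By \emph{Work}, every token holder is a delayed suitor. A token holder of largest identifier cannot be delayed, so there is none. The forest has no root and is therefore empty.
\end{proof}

\begin{theorem}\label{thm:stable}
Every stable configuration defines a maximal matching.
\end{theorem}
\begin{proof}
Let $i$ be unmarried. By Lemma~\ref{lem:noactive}, $L_i$ is idle and $R_i$ is idle or open. Since \emph{Restart} does not apply, $R_i$ is open. Since \emph{Close} does not apply, $p_i=\nul$ and no neighbor of $i$ has an open hub. So no neighbor of $i$ is unmarried.
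\end{proof}

\subsection{Convergence for the Distributed Adversarial Daemon}

We begin by showing that the daemon cannot interfere with a program running in a tree.

\begin{lemma}\label{lem:dyn}
An active node changes its variables only when it is a root. Apart from the reversal of an edge by a pass, the edges of the forest change only in the following ways.
\begin{enumerate}
\item A hub closes, and its proposers become its children. This includes those that propose in the same step.
\item A root retires, and the pointers of its children break.
\item A token is taken from a sender of height $\top$, whose pointer breaks.
\end{enumerate}
A broken pointer stays broken until it is cut.
\end{lemma}
\begin{proof}
The first statement is read off the rules. While a pointer is broken, the processes at both of its ends can only execute \emph{Cut}. This rule creates no pointer and changes no status, height, mark or clock, which proves the last statement.

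Whenever another rule is executed, no pointer into the nodes of the process is broken. In particular, nothing points to an idle node that is restarted or opened. \emph{Take}, a pass and a proposal give the root a height above those of its remaining children, so their pointers stay valid. After \emph{Take}, the pointer of the sender is valid unless its height is $\top$. A proposal is made with $h(x)\le c(x)\le 6B$ and $c(x)<\top$. Its pointer is therefore valid while the hub is open and also when the hub closes with height $\top$.
\end{proof}

Each \emph{Cut} or \emph{Take} removes a pointer that was present initially or was created by a \emph{Work} move. It thus suffices to count \emph{Work}, \emph{Restart} and \emph{Close} moves. By the \emph{cost} of a computation we mean its number of \emph{Work} moves.

\paragraph{Corrupted frames.}
A tree is \emph{ready} if its root $x$ is a proposer, or holds a token at the beginning of \pr{Run} or \pr{Finish} with $H(x)\le 6B+2$. The initial trees, and the pieces into which they break, are \emph{irregular} until they are first ready. From then on they are \emph{regular}. So are the trees created by \emph{Restart} or \emph{Close} and all pieces of regular trees. An irregular tree makes no proposal and no opening, and it is never joined to another tree.

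\begin{lemma}\label{lem:irr}
The total cost of irregular trees is $O(n)$.
\end{lemma}
\begin{proof}
Let $T$ be an initial tree whose root is a token holder or a receiver. Follow its token until it first reaches the beginning of \pr{Run}, \pr{Finish} or \pr{Retire}. Until then its tree can only shrink. We show that this costs $O(|T|)$.

Call a frame \emph{stale} if it was present initially. A call overwrites the frame of the called node, so it uses no stale frame. It stays in the branch of that node and calls each node there at most twice. Hence it returns or aborts at a cost linear in the size of the branch.

Let $x_1,x_2,\dots$ be the nodes at which the token executes a stale frame, in this order. Then $x_{t+1}$ is the caller recorded in the frame of $x_t$, and that frame is erased when it returns. So these nodes are distinct and form a path in $T$. An inner node $x_t$ of the path resumes a subroutine whose current child is $x_{t-1}$ and whose caller is $x_{t+1}$. Except for one possible call $x_{t-1}.\pr{Set}$, it only calls into branches that hang off the path at $x_t$, at most twice each. These branches are disjoint, so the inner nodes cost $O(|T|)$ together.

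The first and the last stale frame also cost $O(|T|)$. This is clear for a subroutine and for \pr{Finish}. In \pr{Elect}, the rest of the current phase costs $O(|T|)$. In later phases a candidate whose count is below $b$ is removed. The counts of one candidate therefore double from phase to phase, except possibly for the last, and their sum is linear in the size of its branch.

After this, the token is at the beginning of \pr{Run}, \pr{Finish} or \pr{Retire}, and so is every token created by \emph{Cut}. Its tree is then ready, or its root retires within three \emph{Work} moves. At most $2n$ nodes retire in irregular trees.
\end{proof}

\begin{lemma}\label{lem:reg}
In a regular tree, \pr{Run} and \pr{Finish} always begin with $H(x)\le 6B+2$. No value is truncated, no node aborts, and a sender has height $\top$ only in \pr{Eject}. When a call returns, the tree is the same as before the call except for ejected subtrees, and no remaining non-root node has a larger height than before.
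\end{lemma}
\begin{proof}
We use induction over the execution. Since proposers have height at most $6B$, \pr{Elect} also begins with $H(x)\le 6B+2$. A result is only returned to the node that made the call, so no stale frame is resumed. A node at depth $t$ in a chain of calls gets height at most $6B+2+t$, and $t<2n$, so this is below $\top$. A node that returns, other than from \pr{Eject}, gets the least height that exceeds those of its children. By induction from the leaves, this is at most its former height. Counts and sums are at most $2n$, finite budgets are at most $8n$ or of the form $q(y)$ or smaller, and newly computed clocks are at most $6B+2$. So nothing is truncated.

It remains to check the bound on $H$. An advance or retreat begins with $H\le 6B$, and the value of $H$ at the root grows by at most one. At the end of \pr{Elect} the hub gets height at most $6B+1$, so the winner has $H\le6B+2$. \pr{Finish} does not increase $H$ at the root. A node that is cut off has $H$ at most the height it had when the program began.
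\end{proof}

\paragraph{Clusters.}
From now on we consider regular trees only. By Lemmas~\ref{lem:dyn} and~\ref{lem:reg}, the outcome and the cost of \pr{Elect} or \pr{Finish} are determined when it begins. We treat each of them, with the retirements it causes, as one event.

The mark of an edge is the mark of its lower end. Between events, deleting the $\wait$ edges splits a tree into \emph{clusters}. The top node of a cluster $C$ is its \emph{head}, and $h(C)$, $c(C)$ and $q(C)$ are the values at the head. If the head is a child, then $C$ \emph{waits on} the cluster that contains its parent. Put
\[
d(C)=\min\{q(C),|C|\}\ge 1 .
\]
A call $\pr{Count}(b)$ at the head of $C$ returns $\min\{b,|C|\}$, at a cost linear in this value.

\begin{lemma}\label{lem:elect}
Suppose \pr{Elect} begins with at least one candidate. Then the cluster $W$ of one candidate wins. It gains the hub through a $\done$ edge, keeps its head, and its clock grows by $2$. For the cluster $C$ of any other candidate, one of the following holds, with values taken before the event:
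\begin{enumerate}
\item $C$ is ejected, and $|C|<q(C)$;
\item $C$ waits on $W$, and $h(C)\le c(C)\le\min\{c(W),6|W|\}$.
\end{enumerate}
The cost is $O(1+\sum_{C\ne W}d(C))$.
\end{lemma}
\begin{proof}
A count $k<b$ equals $|C|$, which gives the first case. Suppose $C$ is marked $\wait$ in phase $b$, so that $q(C)\le b$. We have $h(C)\le c(C)$ because its head was a proposer. If $b>1$, then $W$ survived its count in phase $b/2$. Hence $|W|\ge b/2$ in all cases, and $c(C)\le 3b\le6|W|$. If $W$ preceded $C$ in the order, it would have survived its count in phase $b$. This would give $q(W)>b\ge q(C)$, contrary to the order. So $c(C)\le c(W)$.

A candidate survives a count in phase $b$ only if $b\le d(C)$. A loser $C$ is thus removed in a phase $b\le 2d(C)$, and its counts cost $O(d(C))$ together. The counts of $W$ cost $O(b)$ together, where $b$ is the last phase, and some loser is removed in that phase.
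\end{proof}

\begin{lemma}\label{lem:finish}
Suppose a cluster $C$ with $s$ nodes executes \pr{Finish}. The clusters waiting on $C$ with $\max\{h,c\}>6s$ are ejected. Let $e$ be their number, let $C_1,\dots,C_k$ be the other clusters waiting on $C$, and let $S=\sum_t d(C_t)$.
\begin{enumerate}
\item If $S\le 50s$, then $C$ \emph{dissolves}: all its nodes retire, and the head of each $C_t$ starts \pr{Run} with its clock unchanged.
\item If $S>50s$, there is a \emph{merge}: $C,C_1,\dots,C_k$ become one cluster, whose head starts \pr{Run} with $H\le c=7s$. The edges of $C$ and the $k$ connecting edges become $\todo$, and the other edges keep their marks.
\end{enumerate}
The cost is $O(s+S+e)$.
\end{lemma}
\begin{proof}
\pr{Survey} visits every node of $C$ and gives it mark $\todo$ and fate \pr{Retire}. It adds $d(C_t)$ to the sum at cost $O(d(C_t))$, and gives the head of $C_t$ mark $\todo$ and fate \pr{Run}. If the root retires, these fates are followed as the pointers are cut. Otherwise the new marks unite the clusters. The heights in $C$ have been recomputed from the leaves up, and the heads of the $C_t$ have height at most $6s$. So $H\le 6s+s$ at the root.
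\end{proof}

In a merge we say that $C_1,\dots,C_k$ are \emph{absorbed}. The clusters that an irregular tree has when it becomes ready, possibly in the initial configuration, are born at that moment and are called \emph{original}. Together they have at most $2n$ nodes at birth. A cluster born by \emph{Restart} or by a merge is \emph{new}. A cluster dies when it executes \pr{Finish} or is absorbed, and it keeps its identity until then. During its life it gains one hub for each \pr{Elect} that it wins and loses no node. It does not change while it waits.

\begin{lemma}\label{lem:trail}
A cluster born with $\sigma$ nodes makes at most $2\sigma$ advances and retreats in total. At any time, its number of advances is at most its number of retreats plus the length of some path in the cluster that ends at the head.
\end{lemma}
\begin{proof}
We maintain a path $x_0,\dots,x_\ell$ of $\todo$ edges, called the \emph{trail}, such that $x_\ell$ is the head and $\back(x_t)=x_{t-1}$ for $t\geq1$. At birth it consists of the head alone. An advance avoids $\back(x_\ell)$, so it extends the trail by one edge. If $\ell\ge1$, a retreat must go to $x_{\ell-1}$, and it shortens the trail by one edge. If $\ell=0$, a retreat replaces the trail by the new head. Winning \pr{Elect} does not affect the trail. This proves the second statement.

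An edge crossed by an advance stays on the trail until a retreat crosses it. An edge crossed by a retreat is $\done$ for the rest of the life of the cluster, and so is the edge of a gained hub. This proves the first statement.
\end{proof}

The next lemma says that corrupted values do no harm to new clusters, even if they were formed from original ones.

\begin{lemma}\label{lem:new}
A new cluster $C$ always has $c(C)\le3|C|$, and it starts \pr{Finish} only through line~3 of \pr{Run}. No cluster that was made to wait by \pr{Elect} is ejected by \pr{Survey}.
\end{lemma}
\begin{proof}
If a cluster is made to wait on $W$, its height and clock are at most $6|W|$ by Lemma~\ref{lem:elect}. The cluster that eventually surveys it contains $W$. This proves the last statement.

Let $C$ be new and born with $\sigma$ nodes. Its clock at birth is $1$ or $7s<S$, and so at most $\sigma$. Advances and retreats add at most $2\sigma$, and each gained hub adds $2$. Hence $c(C)\le3|C|\le 6B$ and $q(C)\le|C|$. So $C$ is not ejected by \pr{Elect}. It can only be made to wait by \pr{Elect}, so it is not ejected by \pr{Survey} either.

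Finally, $H\le c$ holds whenever the head of $C$ begins \pr{Run}. It holds at birth. An advance or retreat adds one to $c$ and at most one to $H$. If $C$ wins \pr{Elect} with clock $c$, the hub gets height at most $c+1$ by Lemma~\ref{lem:elect}, so $H\le c+2$. If $C$ is released after waiting, then $H\le h(C)\le c(C)$. Thus line~1 never applies.
\end{proof}

\begin{lemma}\label{lem:once}
Each process makes at most one opening, at most two \emph{Close} moves and at most one \emph{Restart} move.
\end{lemma}
\begin{proof}
Suppose $i$ makes an opening. No neighbor has an open hub at that time. By line~2b no neighbor opens in the same step, and by line~2a none opens while $R_i$ is open. Moreover $p_i=\nul$, and nothing points to $R_i$ right after the opening. So $R_i$ can close only after a proposal, and it then sets $p_i:=j$ for a process $j$ that has set $p_j:=i$ in line~2a. Process $j$ cannot write $p_j$ while $L_j$ is a proposer, because $L_j$ has no token and $R_j$ stays idle. Hence $i$ and $j$ marry. Thus $i$ is never free after an opening, which gives the first two bounds, as a hub may also be open initially.

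Now suppose $i$ restarts. It is free until it marries or opens, and is never free after that. We claim that, as long as $i$ is free, $L_i$ lies in a new cluster and is joined to its head by $\todo$ edges. This is true after the restart. An advance changes the mark of no edge. A retreat from $x$ has $x\ne L_i$, so $L_i$ lies in the subtree of the only $\todo$ child of $x$, which becomes the head. Winning, waiting and being released change neither the head nor the path. If the cluster is absorbed, the path is extended by $\todo$ edges. The cluster cannot execute \pr{Finish}, since line~3 does not apply while the claim holds. This proves the claim. So $L_i$ stays active while $i$ is free, and $i$ does not restart again.
\end{proof}

\begin{corollary}\label{cor:counts}
In any execution:
\begin{enumerate}
\item at most $2n$ hubs are gained, and the dissolved clusters have total size at most $4n$;
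\item the clusters not born by a merge have total size at most $3n$ at birth, and at most $3n$ clusters are absorbed;
\item the final sizes of the original clusters sum to at most $4n$. Only original clusters are ejected, each at most once.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:once} there are at most $2n$ \emph{Close} moves, and each node has at most two periods of activity. This gives the first item. There are at most $n$ restarts, and a merge lowers the number of living clusters by the number it absorbs. This gives the second. Original clusters have at most $2n$ nodes at birth and gain at most $2n$ hubs. An ejected cluster is original by Lemma~\ref{lem:new}, and its next event is \pr{Finish}.
\end{proof}

\paragraph{The cost of merging.}
Fix a finite prefix of an execution, and count every event that has begun as complete. Let $X$ and $Y$ be the sums of $S$ and of $s$ over all merges, and let $Z$ be the total number of advances and retreats. A node can take part in many merges, so none of these is obviously linear. We bound them in terms of each other.

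\begin{lemma}\label{lem:main}
We have $X\le 76n$, $Y\le 2n$ and $Z\le 53n$.
\end{lemma}
\begin{proof}
The number $X$ is the sum of $d(C)$ over the absorbed clusters. The original ones contribute at most $4n$, since $d(C)\le|C|$. For the new ones we use $d(C)\le c(C)$. Their clocks sum to at most $n+7Y$ at birth. Advances and retreats add at most $Z$, and hubs add at most $4n$. Hence
\begin{equation}\label{eq:X}
X\le 9n+7Y+Z .
\end{equation}

We next bound $Z$. Each retreat turns a $\todo$ edge into a $\done$ edge. Original clusters are born with at most $2n$ edges, and a merge that absorbs $k$ clusters creates at most $s+k$ edges marked $\todo$. No other event creates such edges in a cluster. By Corollary~\ref{cor:counts}, there are at most $5n+Y$ retreats. Let $\ell(C)$ be the length of the trail of $C$ at its death, or at the end of the prefix if $C$ is still alive. Lemma~\ref{lem:trail} gives
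\begin{equation}\label{eq:Z}
Z\le 2(5n+Y)+\sum_C\ell(C).
\end{equation}
As $\ell(C)\le|C|$, the clusters that execute \pr{Finish} contribute at most $4n+Y$ to this sum, and those still alive contribute at most $2n$.

It remains to treat the absorbed clusters. Let $D_0(C)$ and $D_1(C)$ be the numbers of nodes on a longest path of $C$ at its birth and at its death. Consider a merge in which a cluster of size $s$ absorbs $C_1,\dots,C_k$, and let $C^*$ be the result. Each $C_t$ is attached to the rest of $C^*$ by a single edge, so a longest path of $C^*$ meets at most two of them. Let $I$ be the set of their indices. Then
\[
D_0(C^*)\le s+\sum_{t\in I}D_1(C_t).
\]
For $t\in I$ we use $\ell(C_t)\le h(C_t)\le 6s$, which holds because heights strictly increase along the trail. For $t\notin I$ we use $\ell(C_t)\le D_1(C_t)$. Together these give
\[
\sum_{t=1}^k\ell(C_t)\le 13s+\sum_{t=1}^kD_1(C_t)-D_0(C^*).
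\]
Now sum over all merges. The difference $D_1(C)-D_0(C)$ is at most the number of hubs gained by $C$, and these numbers total at most $2n$. If an absorbed cluster $C$ was born by a merge, then $D_0(C)$ is cancelled by the negative term of that merge. The other values $D_0(C)$ total at most $3n$. So the absorbed clusters contribute at most $13Y+5n$, and \eqref{eq:Z} becomes
\[
Z\le 21n+16Y .
\]

Every merge has $S>50s$. With \eqref{eq:X} we obtain $50Y\le X\le 30n+23Y$. Hence $Y\le2n$, and the other two bounds follow.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every graph with $n$ processes, every $B$ with $n\le B\le\infty$ and every initial configuration, the algorithm makes at most $Kn$ moves under the distributed adversarial daemon. It ends in a stable configuration that defines a maximal matching. For finite $B$, a process stores $O(1)$ pointers to neighbors and $O(\log B)$ further bits.
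\end{theorem}
\begin{proof}
Consider any finite prefix of an execution. Irregular trees cost $O(n)$ by Lemma~\ref{lem:irr}. Over all \pr{Finish} events in regular trees, Corollary~\ref{cor:counts} and Lemma~\ref{lem:main} give
\[
\sum s\le 4n+Y=O(n),\qquad \sum S\le 50\cdot4n+X=O(n),\qquad \sum e\le 2n .
\]
By Lemma~\ref{lem:finish}, these events cost $O(n)$.

There are at most $2n$ \pr{Elect} events in regular trees. Consider the terms $d(C)$ in Lemma~\ref{lem:elect}. Those of ejected clusters total at most $4n$. If $C$ is made to wait, it stays unchanged until it is surveyed, and by Lemma~\ref{lem:new} the same number $d(C)$ is then a term of $S$. The clusters still waiting at the end have total size at most $2n$. So the \pr{Elect} events cost $O(n+\sum S)=O(n)$.

A move of \pr{Run} is an advance, a retreat, an opening, a start of \pr{Finish} or a proposal. The first four kinds have been bounded. Every proposal, except for at most $n$ pending ones, supplies a candidate to an \pr{Elect} event, and there are $O(n)$ candidates since $d(C)\ge1$. Thus there are $O(n)$ \emph{Work} moves, and therefore $O(n)$ \emph{Cut} and \emph{Take} moves. Lemma~\ref{lem:once} bounds the remaining moves by $3n$.

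None of the constants depends on the graph, on $B$ or on the prefix. So every execution is finite, and Theorem~\ref{thm:stable} applies to its last configuration. The memory bound follows from the list of variables.
\end{proof}

The comparison in line~2b serves only to prevent simultaneous openings. Under the sequential daemon it can be dropped, and all other choices can follow any local order of the neighbors. Theorem~\ref{thm:main} then also holds in the anonymous setting of~\cite{HH92}, where a process can tell whether a neighbor points to it.

\subsection{Convergence for the Distributed Fair Daemon}

Every round contains at least one move, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
The algorithm stabilizes after $O(n)$ rounds under the distributed fair daemon.
\end{corollary}

By a standard symmetry argument, this cannot be improved by a deterministic algorithm that, like ours and that of~\cite{MMPT}, uses identifiers only to compare and designate nearby processes. Take a path with increasing identifiers, give all inner processes the same state with pointers read as left or right, and activate all eligible processes in every step. After $t$ steps, all processes at distance more than $t$ from both ends still have the same state. Two adjacent processes with the same state contradict the specification, so $\Omega(n)$ rounds are needed.

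\subsection{Optimality of the Number of Moves}

\begin{theorem}
On every graph without isolated processes, every self-stabilizing maximal matching algorithm has an initial configuration from which it needs at least $n/3$ moves, under any daemon.
\end{theorem}
\begin{proof}
Let $\nu$ be the size of a maximum matching. A maximal matching covers at least $\nu$ and at most $2\nu$ processes. If initially every $p_i$ is $\nul$, at least $\nu$ processes must move. If initially no $p_i$ is $\nul$, at least $n-2\nu$ processes must move. One of these numbers is at least $n/3$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that self-stabilizing maximal matching has move complexity $\Theta(n)$ under the distributed adversarial daemon. A constant number of moves per process suffices on average, however dense the graph is.

Three questions remain. Our counters grow with $n$, whereas the algorithm of~\cite{MMPT} stores one pointer and one bit, and we do not know whether $O(n)$ moves are possible with memory that depends only on the degree. Our tokens serialize the proposals, and it is open whether randomization or short identifiers allow $O(n)$ moves together with a polylogarithmic number of rounds. Finally, one may ask whether the $O(m)$ bound of~\cite{IOT17} for $1$-maximal matching, which approximates a maximum matching within $\frac23$, can also be lowered to $O(n)$.

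\end{document}
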